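\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\medskip\noindent\underline{\it #1}\ }

\begin{document}

\title{\bf Sustained Hagedorn Inflation:\\ Open Strings on Branes Select a Long-Lived Inflating Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a Hagedorn gas of open strings on D$p$-branes can start an arbitrarily long period of inflation, with no potential. We follow the homogeneous ten-dimensional field equations nonlinearly, including the extra dimensions, the dilaton, shear and Ramond--Ramond flux. The gas is thermal at the initial time; afterwards we use only the first and second laws. From nearly static data on the pre-big-bang branch, the string-frame scale factor of the brane approaches $(t_*-t)^{-1/3}$ and the transverse dimensions shrink at the same rate. These are the only inflating Kasner exponents that escape the form-field instability of Damour and Henneaux. Inflation lasts for at least a constant times $\rho^{1/6}$ e-folds, where $\rho$ is the initial density in string units; the adiabatic solution of Abel, Freese and Kogan, extrapolated, gives $\frac13\log\rho$. The string coupling remains bounded during this expansion precisely when $p\le3$. The initial coupling must be small, and we do not provide a graceful exit.
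\end{abstract}

\section{Introduction}

The horizon problem of the hot big bang disappears if the comoving Hubble radius $1/\dot a$ once shrank by a large factor \cite{guth}. Such an epoch is normally attributed to a scalar potential. Abel, Freese and Kogan \cite{afk,afklong} proposed another cause. Near the Hagedorn temperature, open strings on a D-brane wind around the transverse dimensions and exert a negative pressure there. Inserting this pressure in the $55$ Einstein equation, with the extra dimension held fixed, they found $a\sim t^{4/p}$ on a $p$-brane, which accelerates for $p\le3$.

As those authors stress, their calculation establishes the onset of inflation and cannot be continued to large changes of the metric. It also assumes thermal equilibrium and omits the dilaton. If their three-brane solution is extrapolated adiabatically, it ends after $\frac13\log\rho$ e-folds, where $\rho$ is the initial energy per unit brane volume in string units.

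To our knowledge this gap has remained open. Arslanarg{\i}n and Kaya \cite{kaya} coupled the gas to dilaton gravity, dropped its pressure as small, and found equilibrium hard to maintain. Boltzmann equations for the gas are available \cite{lt,frey}, and recent work treats it as pressureless matter that follows a separate period of inflation \cite{ck}.

Long inflation without a potential does occur in pre-big-bang cosmology \cite{pbb,gvreview}, and closed-string Hagedorn phases on that branch have been studied in \cite{kw,prw}. There, however, the final Kasner exponents are integration constants. Damour and Henneaux \cite{dh} showed that, apart from finitely many marginal cases, all Kasner solutions of superstring gravity are unstable. A small perturbation then ends the Kasner epoch after a number of e-folds that is only logarithmic in its amplitude.

We find that the open string pressure removes both limitations, the short duration and the arbitrary exponents.

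\begin{itemize}
\item {\it Sustained Hagedorn inflation.} For a nearly static initial state on the pre-big-bang branch, the pressure drives the universe to the one inflating Kasner solution that is marginally stable. The brane then inflates for at least $c\rho^{1/6}$ e-folds, even with small shear and flux (see eqs.~(\ref{data})--(\ref{coupling})).
\item {\it No equilibrium is needed.} The result holds for every collision term that conserves energy and does not decrease entropy (see eqs.~(\ref{G1}) and (\ref{G2})).
\end{itemize}

The expansion is pole inflation. The gas supplies the initial impulse and fixes the exponents, and the rolling dilaton amplifies that impulse. The limiting background belongs to the known family of pressureless solutions \cite{tv,gvframe}, and its marginal stability was noticed in \cite{dh}. What is new is the proof that open strings select it, the control of their stress out of equilibrium, and the nonlinear bound on the duration.

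Sections 2 and 3 obtain the partition function and the stress tensor. Section 4 gives the field equations. The main result is stated and proved in section 5, and section 6 discusses its range of validity.

Three dimensions again play a special part, for a different reason than in \cite{afk}. During inflation the string coupling varies as $a^{p-3}$. It stays bounded only for $p\le3$, and it levels off at a nonzero value only on a three-brane.

\section{The Hagedorn phase on a torus}

This section puts error bounds on the standard thermodynamics of open strings \cite{abkr}. Only eqs.~(\ref{Z1})--(\ref{w}) are used later.

\subsection{String spectrum and T-duality}

We set $\alpha'=1$ and take D$p$-branes, $1\le p\le9$, with noncompact directions $x^\mu$ and a transverse torus of initial radii $R_m$. Orientifold planes cancel the charge and tension of the branes, so there is no potential. It is convenient to T-dualize the whole torus. This gives type I theory \cite{polch} with metric
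\begin{equation}
ds^2=-dt^2+g_{ij}(t)\,dx^idx^j,\qquad x^m\sim x^m+2\pi/R_m,\qquad g(0)=\one ,
\end{equation}
where $i=(\mu,m)$ takes nine values. The matrix $g$ need not be diagonal. The metric $h$ on the D$p$-brane is given by $h^{\mu\nu}=(g^{-1})^{\mu\nu}$. The transverse metric is the inverse of the block $g_\perp=(g_{mn})$. Thus $g=a^2\one$ describes a brane that grows by $a$ and a torus that shrinks by $a$.

A string with momentum $k$ and winding $\ell$ has energy
\begin{equation}\label{spec}
\ep^2=M^2+k^Tg^{-1}k+\ell^Tg\,\ell .
\end{equation}
Here $k_\mu\in\mathbb R$, $k_m\in R_m\mathbb Z$, $\ell^\mu=0$ and $\ell^m\in\mathbb Z/R_m$. Extensive quantities are taken per unit comoving brane volume, so sums over states include $\int d^pk/(2\pi)^p$.

Open strings have $\ell=0$, and their $k_m$ are the windings of the D$p$ description. At level $n$ they have $M^2=n$ and the Hardy--Ramanujan degeneracy \cite{gsw}
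\begin{equation}\label{deg}
d_n=c_\pm\,n^{-11/4}e^{\beta_H\sqrt n}\,\big(1+O(n^{-1/2})\big),\qquad \beta_H=2\sqrt2\,\pi .
\end{equation}
The constants $c_\pm>0$ contain the Chan--Paton factors for even and odd $n$.

Closed strings have $M^2=2(n_L+n_R)$ and $n_L-n_R=k\cdot\ell$. Their degeneracy is at most a constant times $d_{n_L}d_{n_R}$, which is at most a constant times $(1+M)^{-11}e^{\beta_HM}$. If both levels exceed $M^2/16$, this follows from $\sqrt{n_L}+\sqrt{n_R}\le M$. Otherwise it follows from $\sqrt{n_L}+\sqrt{n_R}\le0.92M$.

Throughout, $C$ and the constants implied by $O(\cdot)$ depend only on $p$ and the $R_m$. We write $A\asymp B$ if $A/B$ lies between two such positive constants.

\subsection{Partition function}

Let $\beta=\beta_H+\delta$ with $\delta>0$ small. At fixed radii this is the high energy regime of \cite{afk}, with windings in every transverse direction. We write $\log Z=\sum\mp\log(1\mp e^{-\beta\ep})$, summed over all open and closed strings, with the upper sign for bosons.

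We need two estimates. First, uniformly for $e^{-4}\le g\le e^4$,
\begin{equation}\label{Z1}
\log Z(g)=\nu\sqrt{\det g}+O\big(\log(1/\delta)\big),\qquad \nu=c_0/\delta ,
\end{equation}
with $c_0>0$. The leading term is the familiar one, proportional to $V_\parallel/V_\perp$ \cite{abkr}. Second, suppose the same states are given any energies obeying $\ep'^2\ge M^2+\kappa^2(|k|^2+|\ell|^2)$, with $0<\kappa\le1$. Then their partition function obeys
\begin{equation}\label{Z2}
\log Z'\le C\,(\nu\kappa^{-9}+\kappa^{-18}).
\end{equation}

To prove (\ref{Z2}), note that
\[
\sqrt{M^2+r^2}-M\ \ge\ \frac{r^2}{2M+r}\ \ge\ \frac13\Big(\frac{r}{\sqrt{1+M}}-1\Big).
\]
At fixed $M$, the sum of $e^{-\beta(\ep'-M)}$ over $d$ momenta and windings is therefore at most $C\kappa^{-d}(1+M)^{d/2}$. For open strings $d=9$, and the sum over levels is at most
\[
C\kappa^{-9}\sum_n(1+n)^{-1/2}e^{-\delta\sqrt n}\le C\kappa^{-9}/\delta .
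\]
For closed strings $d=18-p$. The two levels are determined by $k$, $\ell$ and $j=n_L+n_R$, so the sum is at most $C\kappa^{-18}\sum_j(1+j)^{-1-p/4}$, which converges. Quantum statistics changes each massive term by $O(e^{-2\beta\ep'})$. At $M=0$ it adds a logarithmic singularity, which is integrable because $p\ge1$. Neither alters the bound.

For (\ref{Z1}), the same estimates show that closed strings, massless levels and quantum statistics contribute $O(1)$. At an open level $M\ge1$, regard $e^{-\beta(\ep-M)}$ as a function of $k/\sqrt M$. This function and its derivatives decay exponentially, uniformly in $M$. By Poisson resummation, the lattice sum equals the integral up to an error smaller than any power of $1/M$. Expanding the square root then gives
\[
\sum_ke^{-\beta(\ep-M)}=\frac{\sqrt{\det g}}{(2\pi)^p\prod_mR_m}\Big(\frac{2\pi M}{\beta}\Big)^{9/2}\big(1+O(1/M)\big).
\]
We multiply by $d_ne^{-\beta M}$ and sum. Over levels of either parity, $\sum n^{-1/2}e^{-\delta\sqrt n}=1/\delta+O(1)$. The error is of order $\sum n^{-1}e^{-\delta\sqrt n}=O(\log(1/\delta))$. This proves (\ref{Z1}).

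Inserting a factor $\ep$ in these sums gives the initial energy density, $\rho=c_0\delta^{-2}(1+O(\delta))$. Our small parameter will be
\begin{equation}\label{w}
w\equiv\frac{\nu}{\beta\rho},\qquad w\asymp\delta\asymp\nu^{-1}\asymp\rho^{-1/2}.
\end{equation}
To leading order, $w$ is the initial ratio of pressure to energy density.

\section{Stress-energy tensor out of equilibrium}

We describe the gas by occupation numbers $f(t)$ of the states (\ref{spec}). At $t=0$ they are thermal at inverse temperature $\beta$. At later times we assume only
\begin{equation}\label{laws}
\sum\ep\,\dot f=0,\qquad S[f(t)]\ge S[f(0)],
\end{equation}
where $S$ is the usual Bose or Fermi entropy. This covers instantaneous equilibration, free streaming, and every Boltzmann equation with energy conservation and an $H$-theorem. Strings may split, join and close up at any rate.

In units of $\rho$, define
\begin{equation}
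E=\frac1\rho\sum f\ep,\qquad
P=\frac1\rho\sum f\,\frac{g^{-1}kk^T-\ell\ell^Tg}{\ep},\qquad
W=\frac1\rho\sum f\,\frac{\ep^2-M^2}{\ep}.
\end{equation}
The matrix $P$ is $T^i_j$ times the volume. Let $K=\frac12g^{-1}\dot g$ be the matrix of Hubble rates. Both $P$ and $K$ are self-adjoint with respect to $g$, and $\|\cdot\|$ will denote the operator norm in that metric. From (\ref{spec}) and (\ref{laws}),
\begin{equation}\label{work}
\dot E=-\tr KP,\qquad |\dot E|\le\|K\|\,W,\qquad \|P\|\le W\le E .
\end{equation}

We measure the total deformation of the metric by
\[
\xi(t)=\int_0^t\|K\|\,dt,\qquad z=w^{1/9}e^{\xi},
\]
so that $e^{-2\xi}\le g\le e^{2\xi}$. {\it For every history of the metric and every evolution obeying (\ref{laws}),}
\begin{align}
\|P\|+|E-1|&\le C\min(z^9,z), \label{G1}\\
\|P-w\one\|&\le Cw\sqrt{\xi+w\log(1/w)}\qquad\text{if }\xi\le1. \label{G2}
\end{align}

The proof uses the Gibbs variational inequality, in the spirit of relative entropy methods in hydrodynamics \cite{yau}. For any trial energies $\ep'$ one has $\beta\sum f\ep'\ge S[f]-\log Z'$. By (\ref{laws}), $S[f]\ge\beta\rho+\log Z(\one)$. Hence
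\begin{equation}\label{gibbs}
\frac1\rho\sum f\,(\ep-\ep')\ \le\ E-1+\frac w\nu\,\big(\log Z'-\log Z(\one)\big).
\end{equation}

\head{Large deformations:} Choose $\ep'^2=M^2+\frac14(\ep^2-M^2)$. Then $\ep-\ep'\ge\frac38(\ep^2-M^2)/\ep$, and (\ref{Z2}) applies with $\kappa=\frac12e^{-\xi}$. So
\[
\tfrac38W\le E-1+C(z^9+z^{18}).
\]
For $z\le1$, eq.~(\ref{work}) now gives $|\dot E|\le\big(\frac83|E-1|+Cwe^{9\xi}\big)\dot\xi$. Since $\frac83<9$, Gronwall's inequality yields
\begin{equation}\label{gron}
|E-1|\le Cw\,(e^{9\xi}-1),\qquad W\le Cwe^{9\xi}.
\end{equation}
For $z\ge1$ we integrate $|\dot E|\le E\dot\xi$ from $z=1$, and obtain $W\le E\le Cz$. This proves (\ref{G1}).

\head{Small deformations:} Let $\xi\le1$ and $0<\theta\le1$, and let $X$ be self-adjoint with $\|X\|\le1$. Choose $\ep'$ to be the spectrum (\ref{spec}) for the metric $g'=g\,e^{2\theta X}$. Concavity of the square root gives $\ep'-\ep\le(\ep'^2-\ep^2)/2\ep$. The left side of (\ref{gibbs}) is therefore at least $\theta\,\tr XP-C\theta^2W$.

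On the right side we use (\ref{Z1}), (\ref{gron}) and $\sqrt{\det g'}=1+\theta\,\tr X+O(\xi+\theta^2)$. The result is
\[
\theta\,\tr X(P-w\one)\le Cw\,\big(\xi+w\log(1/w)+\theta^2\big).
\]
Take $\theta=\frac12\sqrt{\xi+w\log(1/w)}$, and let $X$ be plus or minus the projector on an eigenvector of $P$. This proves (\ref{G2}).

In the D$p$ description, $P=w\one$ means a positive pressure along the brane and an equal negative pressure across it, as in \cite{afk}. Eq.~(\ref{G2}) shows that collisions cannot spoil this relation until the metric has changed appreciably.

\section{Cosmological equations in $D=10$}

We keep all the massless bosonic closed string fields: the metric, the dilaton $\phi$ and the Ramond--Ramond three-form $F$. Their action is \cite{polch}
\begin{equation}
I=\frac1{(2\pi)^7}\int d^{10}x\sqrt{-G}\,\Big[e^{-2\phi}\big(R+4(\partial\phi)^2\big)-\frac1{12}F^2\Big].
\end{equation}
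Coherent gauge fields are set to zero; their quanta are part of the gas. The free spectrum (\ref{spec}) does not contain $\phi$, so at leading order the gas has no direct dilaton coupling. This agrees with \cite{tv} and differs from the ansatz of \cite{kaya}.

For a homogeneous three-form, the magnetic components $B_{ijk}$ and the electric flux densities $D^{ij}$ are constant in time. With a suitable normalization, their energy in units of $\rho$ is
\begin{equation}\label{U}
U=\frac{\sqrt{\det g}}{12}\,B_{ijk}B^{ijk}+\frac{1}{4\sqrt{\det g}}\,D^{ij}D_{ij}.
\end{equation}
Stretching one direction by $e^\theta$ multiplies each orthonormal component of (\ref{U}) by $e^{\pm\theta}$. The stress $Q$ of this field therefore obeys $\|Q\|\le U$. The total sources are ${\cal E}=E+U$ and ${\cal P}=P+Q$.

Let $Y\propto e^{-2\phi}\sqrt{\det g}$, with $Y(0)=1$. This combination is invariant under T-duality, so the coupling $g_s$ of the D$p$ description satisfies
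\begin{equation}\label{gs}
g_s^2=g_s(0)^2\;Y^{-1}\sqrt{\det h/\det g_\perp}\,.
\end{equation}
We measure time in units of
\begin{equation}\label{t0}
t_0=\frac{2}{g_s(0)}\sqrt{\frac{V_\perp}{(2\pi)^7\rho}},\qquad V_\perp=\prod_m2\pi R_m .
\end{equation}
The reduced Lagrangian, with lapse ${\sf n}$, is proportional to $(Y\tr K^2-\dot Y^2/Y)/{\sf n}-4{\sf n}{\cal E}$. Setting $\Pi=YK$, we obtain the standard equations \cite{tv,gvreview}
\begin{equation}\label{eom}
\dot\Pi=2{\cal P},\qquad \ddot Y=2{\cal E},\qquad \dot Y^2=\tr\Pi^2+4Y{\cal E}.
\end{equation}
The $0i$ equations say that the conserved total momentum vanishes. We impose them on the initial data.

We take the kinetic equation for $f$ to be solvable for as long as $g$, $g^{-1}$, $K$ and $1/Y$ remain bounded. For free streaming this is automatic, and (\ref{eom}) is then a smooth system of ordinary differential equations.

The first equation in (\ref{eom}) shows that the winding pressure does not leave the transverse dimensions at rest. The third shows that $\dot Y$ cannot change sign. On the branch $\dot Y>0$, the rate $\omega=\dot Y/Y$ obeys
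\[
\omega\ge\|K\|,\qquad \dot\omega=-\tfrac12(\omega^2+\tr K^2)\le-\omega\|K\| .
\]
Any comoving length $L$ then has $\dot L\le L\omega\le L(0)\,\omega(0)$, so short wavelengths never leave the Hubble radius. We therefore work on the pre-big-bang branch, $\dot Y<0$.

\section{Results: Behaviour of the scale factors and the coupling}

Define $a=(\det g)^{1/18}$ and $H=\dot a/a=\frac19\tr K$. A wave with comoving momentum $k$ along the brane has physical wavelength proportional to $L=(k^Tg^{-1}k)^{-1/2}$.

\head{Main result:} {\it Fix $p$ and the radii $R_m$. There are positive constants $\eta_0$, $c$ and $C$ with the following property. Let $w^{1/3}\le\eta\le\eta_0$, let the gas obey (\ref{laws}), and suppose that}
\begin{equation}\label{data}
\dot Y(0)<0,\qquad \|K(0)\|\le\eta w,\qquad U(0)\le\eta w .
\end{equation}
{\it Then the solution of (\ref{eom}) reaches $\log a=c/\eta$. From $t=C\eta$ until that time, every wavelength on the brane has $\dot L>0$ and $\ddot L>0$, and every transverse length decreases. For $\log2\le\log a\le c/\eta$, the eigenvalues of $g$ are $a^{2+O(\eta)}$, and}
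\begin{gather}
K=H\,\big(\one+O(\eta)\big),\qquad H=\frac{(a^3-1)^2}{18\,w\,a^3}\,\big(1+O(\eta)\big), \label{hubble}\\
g_s=\frac{g_s(0)}{6w}\,(1-a^{-3})\;a^{\,p-3+O(\eta)}. \label{coupling}
\end{gather}

The constants depend neither on $g_s(0)$ nor on the collision term. Choosing $\eta=w^{1/3}$ and using (\ref{w}), the number of e-folds is at least a constant times $\rho^{1/6}$. Without its error term, (\ref{hubble}) integrates to
\begin{equation}\label{pole}
a=\Big(1+\frac{6w}{t_*-t}\Big)^{1/3},
\end{equation}
and the transverse scale factor is $1/a$.

The factor $a^{O(\eta)}$ in (\ref{coupling}) is bounded above and below on the whole range. For $p\le3$ the coupling therefore never exceeds $Cg_s(0)/w$, however many e-folds elapse. For $p\ge4$ it grows as a power of $a$.

For the proof, write
\[
v=-\dot Y,\qquad q=\tfrac13\tr\Pi=3HY,\qquad \Sigma=\Pi-\tfrac13q\one,\qquad \lambda=\log a .
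\]
By (\ref{eom}), $v$ is positive and decreasing, and
\begin{equation}\label{con}
v^2=q^2+\tr\Sigma^2+4Y{\cal E}.
\end{equation}
In particular $v>q$, which gives the exact inequality
\begin{equation}\label{mono}
\frac d{dt}(Ya^3)=-(v-q)\,a^3<0 .
\end{equation}

We also need the accumulated shear $\sigma=\int_0^t\|K-H\one\|\,dt$. The eigenvalues of $g$ lie between $a^2e^{-2\sigma}$ and $a^2e^{2\sigma}$. If $\xi\le1$ or $\sigma\le1$, the norm $\|\cdot\|$ agrees to within a factor $e^2$ with the fixed Euclidean operator norm $|\cdot|$. We use the latter when integrating matrices in time. The constant $\eta_0$ is reduced as needed.

\subsection{Stage I: the gas supplies an impulse}

As long as $\xi\le1$, eq.~(\ref{U}) gives $U\le C\eta w$, and then (\ref{G1}) gives ${\cal E}=1+O(w)$ and ${\cal P}=O(w)$. Since $v(0)=2+O(w)$ and $v$ stays positive, we have $t\le2$ and
\begin{equation}\label{stage1}
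v=2-2t+O(w),\qquad \Pi=O(w),\qquad v\ge\sqrt Y .
\end{equation}
Using $dt=-dY/v$, we find
\begin{equation}\label{xi}
\xi=\int\frac{\|\Pi\|}{Y}\,dt\le Cw\int_Y^1\frac{dY'}{Y'^{3/2}}\le\frac{C_1w}{\sqrt Y}.
\end{equation}

By (\ref{G2}) we can fix a constant $\xi_0\le\frac12$ such that ${\cal P}$ is positive definite whenever $\xi\le\xi_0$. Define $t_1$ by $\sqrt{Y(t_1)}=C_1w/\xi_0$. By (\ref{xi}) and continuity, the solution reaches $t_1$, and $\xi\le\xi_0$ on $[0,t_1]$.

On this interval (\ref{G2}) and (\ref{xi}) imply
\[
\int_0^{t_1}|{\cal P}-w\one|\,dt\le Cw\int_0^1\big(\sqrt w\,Y^{-1/4}+\eta\big)\frac{dY}{\sqrt Y}\le C\eta w .
\]
Also $w\le C\sqrt Y$ here, so (\ref{con}) gives $v\le C\sqrt Y$. Together with (\ref{data}) and (\ref{stage1}), this yields
\begin{equation}\label{impulse}
\Pi=2wt\,\one+O(\eta w),\qquad |1-t|\le C\sqrt Y\qquad(0\le t\le t_1).
\end{equation}
Repeating (\ref{xi}) with $\Sigma=O(\eta w)$ in place of $\Pi$ bounds the shear. At the end of this stage,
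\begin{equation}\label{end1}
\Pi(t_1)=2w\one+O(\eta w),\qquad Y(t_1)\asymp w^2,\qquad \sigma(t_1)\le C\eta,\qquad|\lambda(t_1)|\le\tfrac12 .
\end{equation}

\subsection{Stage II: the impulse is preserved}

Let $0<c\le1$. Consider the largest interval starting at $t_1$ on which
\begin{equation}\label{boot}
\sigma\le1,\qquad|\Pi-2w\one|\le w,\qquad\lambda\le c/\eta .
\end{equation}
The constants below do not depend on $c$.

On this interval $q\ge3w$ and $H\ge w/Y>0$, so $\lambda$ can serve as the time. By (\ref{mono}) and (\ref{end1}),
\begin{equation}\label{dt}
Y\le Cw^2a^{-3},\qquad dt\le Cw\,a^{-3}d\lambda .
\end{equation}
Moreover $\xi\le\lambda+2$, so $z\le e^2\zeta$ with $\zeta=w^{1/9}a$. Up to bounded factors, the two terms of (\ref{U}) scale as $a^3$ and $a^{-5}$. With (\ref{G1}) this gives
\begin{equation}\label{source}
\|{\cal P}\|+|{\cal E}-1|\le C\min(\zeta^9,\zeta)+C\eta w\,a^3 .
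\end{equation}

The sources may become large, but by (\ref{dt}) they have little time in which to act. Indeed, since $a^{-3}=w^{1/3}\zeta^{-3}$,
\begin{equation}\label{key}
\int\big(\|{\cal P}\|+|{\cal E}-1|\big)\,a^{-3}d\lambda
\le Cw^{1/3}\int_0^\infty\min(\zeta^6,\zeta^{-2})\frac{d\zeta}{\zeta}+C\eta w\Big(1+\frac c\eta\Big)\le C\eta .
\end{equation}
We integrate $\dot\Pi=2{\cal P}$ using (\ref{end1}), (\ref{dt}) and (\ref{key}), and obtain
\begin{equation}\label{improve}
\Pi=2w\one+O(\eta w),\qquad \|K-H\one\|\le C\eta H,\qquad \sigma\le C_2\,\eta\,(1+\lambda).
\end{equation}

Choose $c$, and then $\eta_0\le c$, so that $C_2(\eta_0+c)\le\frac12$. For small $\eta_0$, eq.~(\ref{improve}) shows that neither of the first two bounds in (\ref{boot}) can be saturated. The solution cannot become singular either, because $|d\log Y/d\lambda|=3v/q\le v(t_1)/w$ keeps $Y$ away from zero at finite $\lambda$. The interval has finite length by (\ref{dt}). It must therefore end at $\lambda=c/\eta$.

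\subsection{The scale factor and its acceleration}

\head{Form of the solution:} We compare $\lambda$ with
\[
\chi=\tfrac23\,\mathrm{arsinh}\big(3w/\sqrt Y\big).
\]
Put $\tau=6w$ and $r=\tau v/\sqrt{4Y+\tau^2}$. Then $\dot\chi=r/3Y$ and $\dot\lambda=q/3Y$, while (\ref{con}) gives
\begin{equation}\label{rq}
r^2-q^2=\frac{\tau^2\,\tr\Sigma^2+4Y(\tau^2{\cal E}-q^2)}{4Y+\tau^2}.
\end{equation}

In stage I we have $r\ge w/C$ and $q\ge-C\eta w$. By (\ref{impulse}), the right side of (\ref{rq}) is $O(w^2(\eta+\sqrt Y))$. Thus $|r-q|\le Cw(\eta+\sqrt Y)$, and $\chi-\lambda$ changes by at most
\[
Cw\int_{Y(t_1)}^1\big(\eta\,Y^{-3/2}+Y^{-1}\big)\,dY\le C\eta .
\]

In stage II, eqs.~(\ref{dt}), (\ref{improve}) and (\ref{rq}) give
\[
\Big|\frac{d\chi}{d\lambda}-1\Big|\le\frac{|r^2-q^2|}{q^2}\le C\eta^2+Ca^{-3}\big(\eta+|{\cal E}-1|\big).
\]
By (\ref{key}), the integral of this up to $\lambda=c/\eta$ is $O(\eta)$. Since $\chi(0)=O(w)$, we conclude that $\chi=\lambda+O(\eta)$ throughout.

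The range $a\ge2$ lies in stage II, and there this relation reads
\[
Y=\frac{36\,w^2a^3}{(a^3-1)^2}\,\big(1+O(\eta)\big).
\]
Eq.~(\ref{hubble}) follows from $K=\Pi/Y$ and (\ref{improve}). The bound on $\sigma$ shows that the eigenvalues of $g$, and hence those of $h$ and $g_\perp$, are $a^{2+O(\eta)}$. Eq.~(\ref{gs}) then gives (\ref{coupling}).

\head{Acceleration:} For a matrix $A$, write $\langle A\rangle=k^TAg^{-1}k/k^Tg^{-1}k$. Direct differentiation gives
\begin{equation}\label{acc}
\frac{\dot L}{L}=\langle K\rangle,\qquad
\frac{\ddot L}{L}=\langle\dot K\rangle+3\langle K\rangle^2-2\langle K^2\rangle,\qquad
Y\dot K=2{\cal P}+vK .
\end{equation}
By (\ref{impulse}) and (\ref{improve}), for $t\ge C\eta$ with $C$ large enough we have $H>0$ and $\|K-H\one\|\le H/20$. Hence $K$ is positive definite and $3\langle K\rangle^2>2\langle K^2\rangle$.

It remains to check that $\dot K$ is positive definite. In stage I this holds because ${\cal P}$ and $K$ both are. In stage II, eq.~(\ref{dt}) gives $vK\ge2w^2/Y\ge a^3/C$. On the other hand, (\ref{source}) and $\min(\zeta^9,\zeta)\le\zeta^3$ give $\|{\cal P}\|\le C\eta a^3$. So $vK$ dominates, and $\ddot L>0$.

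Finally, $K>0$ means that $g$ increases as a quadratic form. The transverse metric $g_\perp^{-1}$ therefore decreases. This completes the proof of the main result.

\subsection{Comparison with other Kasner solutions}

The long duration depends on the exponents that the gas selects. A general diagonal vacuum solution of (\ref{eom}) on this branch is
\[
g_{ii}\propto u^{-2\gamma_i},\qquad Y\propto u,\qquad \sum_i\gamma_i^2=1,\qquad u=t_*-t .
\]
The brane inflates if all $\gamma_\mu>0$, and (\ref{pole}) has $\gamma_i=\frac13$.

Here $\dot Y^2$ is constant, and a weak additional field contributes a power of $u$ to the constraint in (\ref{eom}). For the three-form this contribution is $4YU$. For the Kaluza--Klein vector $A^m_\mu$, with conserved momentum $\pi$, it is proportional to $\pi^2g_{\mu\mu}/g_{mm}$. The powers are listed in Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|}
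\hline
field & power of $u$ & at $\gamma_i=\frac13$\\
\hline\hline
magnetic $B_{ijk}$ & $1-\Gamma+2(\gamma_i+\gamma_j+\gamma_k)$ & $0$\\
electric $D^{ij}$ & $1+\Gamma-2(\gamma_i+\gamma_j)$ & $8/3$\\
vector $A^m_\mu$ & $2(\gamma_m-\gamma_\mu)$ & $0$\\
\hline
\end{tabular}
\caption{Contribution of weak homogeneous fields to the constraint on a Kasner background, with $\Gamma=\sum_i\gamma_i$. A negative power signals an instability.}
\label{tab}
\end{table}

{\it If the brane inflates and none of these powers is negative, then every $\gamma_i$ equals $\frac13$.} To see this, note that the last row makes all the exponents positive. Relabel them so that $0<\gamma_1\le\dots\le\gamma_9$, and put $\Delta=\sum_{i>3}(\gamma_i-\gamma_3)$. The condition on $B_{123}$ gives
\[
1\ \ge\ \sum_{i>3}\gamma_i-\sum_{i\le3}\gamma_i\ \ge\ 3\gamma_3+\Delta .
\]
Consequently
\[
1=\sum_i\gamma_i^2\le9\gamma_3^2+2\gamma_3\Delta+\Delta^2\le(3\gamma_3+\Delta)^2\le1 .
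\]
Equality throughout requires $\Delta=0$ and $\gamma_1=\gamma_2=\gamma_3=\frac13$.

This point is the S-dual of the marginal isotropic point of the heterotic string found in \cite{dh}. Its form with three growing and six shrinking dimensions is also familiar in pre-big-bang cosmology \cite{gvreview}. For any other fixed inflating exponents, some field in Table~\ref{tab} grows as a power of the scale factor. If its initial contribution is an inverse power of $\rho$, as (\ref{data}) allows, it reaches order one after $O(\log\rho)$ e-folds. The open string gas brings the exponents to within $O(\rho^{-1/6})$ of the marginal point, and so postpones the instability for a time that is a power of $\rho$ in e-folds.

\section{Sustaining inflation and the horizon problem}

By (\ref{hubble}), $aH\asymp a^4/w$ for $a\ge2$. Over $N$ e-folds the comoving Hubble radius therefore shrinks by a factor of order $e^{4N}$. Given $N$, it suffices to take $\rho\ge CN^6$ and to satisfy (\ref{data}) with $\eta$ of order $1/N$. Neither an external heat bath nor the stretching of strings in de Sitter space, the two possibilities raised in \cite{afk}, is needed. The gas need not even remain in the Hagedorn phase, since (\ref{G1}) holds after it has cooled.

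The whole period can be kept within the range of the low energy equations. At fixed $\rho$, $R_m$ and $\eta$, our bounds are independent of $g_s(0)$, while the time unit (\ref{t0}) grows as $1/g_s(0)$. As $g_s(0)\to0$, the curvature in string units and the coupling in either T-dual description tend to zero uniformly. So does the ratio of the typical string length, of order $1/w$, to the Hubble radius; this is what justifies the spectrum (\ref{spec}). The cost is that $g_s(0)$ must be exponentially small in $N$, as is usual in pre-big-bang models.

The D$p$ description is the natural one while $a<R_m$, and the type I description takes over afterwards. The radii are arbitrary, so any prescribed number of e-folds can take place in the D$p$ description. The required density then depends on the radii, through constants that we have not evaluated.

The result has four limitations.
\begin{enumerate}
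\item It concerns homogeneous fields. We have not treated the growth of inhomogeneities or the spectrum of perturbations.
\item The initial state must be nearly static, as in string gas cosmology \cite{bv,tv}, and to the accuracy (\ref{data}). Larger initial velocities can compete with the impulse from the gas.
\item The acceleration is that of the string-frame metric, to which matter on the brane couples. In the Einstein frame the comoving Hubble radius shrinks through contraction \cite{gvframe}.
\item There is no graceful exit. The constraint in (\ref{eom}) forbids a change of branch, so an exit needs physics beyond these equations \cite{exit,kw}. Section 4 shows that choosing the other branch would not solve the horizon problem.
\end{enumerate}

\section{Conclusion and discussion}

We have followed inflation caused by a Hagedorn gas of open strings from its onset through an arbitrarily large expansion, without assuming that the gas stays in equilibrium. When the extra dimensions and the dilaton are free to move, the power law $t^{4/p}$ of \cite{afk} is replaced by the pole (\ref{pole}). The pressures along and across the brane are equal and opposite, and this selects the only inflating Kasner solution on which no field in Table~\ref{tab} grows. As a result inflation lasts for at least a constant times $\rho^{1/6}$ e-folds, and the coupling stays bounded for $p\le3$. The main open questions are the behaviour of inhomogeneous perturbations and the transition to a decelerating universe.

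\end{document}
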